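\documentclass[11pt]{amsart}
\usepackage{amsfonts,mathrsfs,amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ld}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\renewcommand{\th}{\theta}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Expansion and classification of singular Yang-Mills-Higgs fields on surfaces}
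\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a two dimensional Yang-Mills-Higgs field of finite energy has, at an isolated singularity, an expansion to all orders in fractional powers of $z$ and $\bar z$, with no logarithms. The exponents are determined by the action of the limit holonomy on one tangent space of the fiber. When the fiber and the potential are real analytic, the expansion converges, and the singularities are classified by the holonomy, a fixed point, a limit curvature and an arbitrary equivariant holomorphic germ. We also prove decay estimates with an intrinsic optimal exponent and with constants independent of the holonomy, under an energy threshold of optimal order. This strengthens the decay theorem of Chen and Song.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with a bi-invariant metric and Lie algebra $\g$. Let $G$ act isometrically on a compact connected Riemannian manifold $M$ of positive dimension, and let $V$ be a smooth invariant function on $M$. For a connection $A$ on a principal $G$-bundle $\mathcal P$ over a surface and a section $u$ of $\mathcal P\times_GM$, the \emph{Yang-Mills-Higgs (YMH) functional} is
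\[\mathcal{YMH}(A,u)=\int\big(|\n_Au|^2+|F_A|^2+2V(u)\big)dv.\]
A \emph{YMH field} is a smooth solution of its Euler-Lagrange system
\begin{equation}\label{EL}
\n_A^*\n_Au+\n V(u)=0,\qquad d_A^*F_A+u^*\n_Au=0.
\end{equation}
Harmonic maps and symplectic vortices are special cases. Fields with point singularities appear as limits when the surface degenerates \cite{MT,Song2}.

For harmonic maps of finite energy such a singularity is removable \cite{SU}. For gauge fields, the holonomy around a singular set of codimension two is an obstruction. It was analyzed by Sibner and Sibner \cite{SS}, and R{\aa}de \cite{Rade} found optimal estimates for four dimensional Yang-Mills fields. In dimension two, removability under additional conditions on the connection was proved in \cite{Smith,Song1,Ott}. Convergence and decay of vortices at a puncture were studied, for various metrics, in \cite{MT,Z,CWW}.

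The closest result to ours is due to Chen and Song \cite[Theorem 1.1]{CS}. For a YMH field of small energy $E=\int(|\n_Au|^2+|F_A|^2)$ on a punctured disk of radius $r_0$, with $V=0$, they find a gauge with $A=(\alpha+O(r^2))d\th$ and obtain
\begin{equation}\label{CSest}
r^k|\n_A^ku|\le C_kE^{1/2}(r/r_0)^{\de_\alpha}.
\end{equation}
Here $M$ is embedded equivariantly in some $\Real^n$, and $\de_\alpha$ is the least $\om>0$ such that $e^{2\pi i\om}$ is an eigenvalue of the limit holonomy on $\Real^n$. The sequels \cite{CS3,Chen} concern point singularities in higher dimensions, where holonomy does not occur. To our knowledge \eqref{CSest} has remained the best general result on surfaces.

Three questions are left open by \eqref{CSest}. What is the correct exponent, independently of an embedding? What happens to the estimate when the exponent tends to zero? Which singularities actually occur? In this paper we answer the first two, and we answer the third completely in the real analytic case.

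\medskip

As in \cite{CS}, we work on the flat punctured disk $\D^*_{r_0}$, $r_0\le1$. We pass to its universal cover, with coordinates $0<r<r_0$, $\th\in\Real$, and write
\[z^\ld\bar z^\mu=r^{\ld+\mu}e^{i(\ld-\mu)\th},\qquad f=*F_A.\]
The symbol $\p^k$ stands for any product of $k$ of the operators $r\p_r$, $\p_\th$. We write $v=O_*(r^\nu)$ if $\p^kv=O(r^\nu)$ for every $k\ge0$. An \emph{asymptotic expansion} is always understood with remainders of this kind.

A \emph{normal gauge} is a trivialization over the cover in which $A=a\,d\th$, the function $a$ tends to $0$ uniformly as $r\to0$, and the deck transformation acts by a constant $h\in G$. Thus
\[u(r,\th+2\pi)=h\,u(r,\th),\qquad a(r,\th+2\pi)=\Ad_ha(r,\th).\]
We call functions with such a transformation law \emph{equivariant}. The class of $h^{-1}$ is the limit holonomy of \cite{CS}. If $h=\exp(2\pi\alpha)$, the gauge transformation $\exp(\th\alpha)$ leads back to a gauge on the disk of the form used there.

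For $h\in G$ and $p\in M$ with $hp=p$, put
\[T_\om=\ker(dh_p-e^{2\pi i\om})\subset T_pM\otimes\mathbb C,\qquad \Om=\{\om\in\Real:T_\om\ne0\},\qquad \Om_+=\Om\cap(0,\infty).\]
Then $\Om=-\Om=\Om+\mathbb Z$, and so
\[\de=\de(h,p):=\min\Om_+\in(0,\tfrac12]\cup\{1\}.\]
Let $\Lambda\ni0$ be the additive monoid generated by $1$ and $\Om_+$. It is finitely generated, hence discrete, and its least positive element is $\de$.

\begin{theorem}\label{main}
Let $(A,u)$ be a YMH field on $\D^*_{r_0}$ such that
\begin{equation}\label{H}
\lim_{\rho\to0}\int_{\rho<r<2\rho}|\n_Au|^2dv=0.
\end{equation}
\begin{enumerate}
\item The energy is finite near the origin. A normal gauge exists and is unique up to a constant element of $G$. In this gauge $u\to p$ and $f\to\xi$ as $r\to0$, where $hp=p$ and $\Ad_h\xi=\xi$.
\item The functions $w=\exp_p^{-1}u$, $f$ and $a$ have asymptotic expansions
\begin{equation}\label{exp}
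w\sim\sum_{\ld,\mu\in\Lambda}w_{\ld\mu}z^\ld\bar z^\mu,\qquad
f\sim\sum_{\ld,\mu\in\Lambda}f_{\ld\mu}z^\ld\bar z^\mu,\qquad
a\sim r^2\sum_{\ld,\mu\in\Lambda}\frac{f_{\ld\mu}\,z^\ld\bar z^\mu}{\ld+\mu+2},
\end{equation}
with $w_{\ld\mu}\in T_{\ld-\mu}$, $w_{00}=0$ and $f_{00}=\xi$. All coefficients are determined recursively by $h,p,\xi$ and the \emph{holomorphic part}
\[\Psi=\sum_{\ld\in\Om_+}\psi_\ld z^\ld,\qquad\psi_\ld:=w_{\ld0}\in T_\ld.\]
\item There are constants $\ep>0$ and $C_k$, depending only on $G,M,V$ and, for $C_k$, on $k$, with the following property. If
\[\E:=\int_{\D^*_{r_0}}\big(|\n_Au|^2+r_0^2|F_A|^2\big)dv+r_0^4\sup_M|\n V|^2\le\ep^2\de,\]
then for $r\le r_0/2$ and $k\ge0$,
\begin{gather}
r^{k+1}|\n_A^{k+1}u|\le C_k\,\E^{1/2}\Big(\de+\frac1{\log(r_0/r)}\Big)^{1/2}\Big(\frac r{r_0}\Big)^\de,\label{unif1}\\
\dist(u,p)+|\p^k(f-\xi)|+r^{-2}|\p^k(a-\tfrac12r^2\xi)|\le C_k\Big(\frac\E\de\Big)^{1/2}\Big(\frac r{r_0}\Big)^\de.\label{unif2}
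\end{gather}
\end{enumerate}
\end{theorem}

\begin{rem}
\begin{enumerate}
\item Nothing is assumed about $F_A$ in \eqref{H}. The limit in \eqref{H} cannot be allowed to be a small positive number, as the harmonic maps $u=\gamma(c\log r)$, with $\gamma$ a geodesic, show.
\item Since $T_pM\subset\Real^n$ is $h$-invariant, $\de\ge\de_\alpha$. The gap can be large for every embedding. Take $M=\mathbb{CP}^2$ and $h=\mathrm{diag}(1,-e^{-2\pi i\beta},-1)$ with $0<\beta<\frac14$. Then $\de=\frac12-\beta$ at $[1:0:0]$, while the tangent space at $[0:0:1]$ forces $\de_\alpha\le\beta$.
\item The threshold $\ep^2\de$ is optimal up to the value of $\ep$, by Proposition~\ref{example}. That proposition also shows that the smallness constant for \eqref{CSest}, which is stated without dependence on the holonomy in the arXiv version of \cite{CS}, must depend on it. The proof given there does require $E$ to be small compared with $\de_\alpha^2$.
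\item If $h^q=1$, then \eqref{exp} is a Taylor expansion in $z^{1/q},\bar z^{1/q}$, so the field extends smoothly on the $q$-fold branched cover. For $q=1$ this is the known removability theorem.
\end{enumerate}
\end{rem}

A \emph{datum} is a quadruple $(h,p,\xi,\Psi)$ with $hp=p$, $\Ad_h\xi=\xi$ and a formal series $\Psi=\sum_{\ld\in\Om_+}\psi_\ld z^\ld$, $\psi_\ld\in T_\ld$. It is \emph{convergent} if $\sum|\psi_\ld|r^\ld<\infty$ for some $r>0$. The group $G$ acts on data in the obvious way. A \emph{singularity} is a germ at the origin of a YMH field of finite energy on a punctured disk, up to gauge equivalence. Theorem~\ref{main} assigns a $G$-orbit of data to each singularity.

\begin{theorem}\label{class}
\begin{enumerate}
\item A singularity is determined by its datum.
\item For every datum $(h,p,\xi,\Psi)$ and every $L$, there is a singularity with datum $(h,p,\xi,\Psi')$ such that $\psi'_\ld=\psi_\ld$ for all $\ld\le L$.
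\item Suppose that the metric of $M$ and $V$ are real analytic. Then the series \eqref{exp} converge absolutely for small $r$, with sums $w,f,a$, and we obtain a bijection
\[\{\text{singularities}\}\longleftrightarrow\{\text{convergent data}\}/G.\]
\end{enumerate}
\end{theorem}

In particular, we can determine the exact rate of every solution. Let $X_b$ denote the Killing field generated by $b\in\g$.

\begin{corollary}\label{order}
Put $\zeta=\n V(p)-iX_\xi(p)$, and let $\nu_\Psi\in\Om_+\cup\{\infty\}$ be the least exponent occurring in $\Psi$. Let $\nu=\nu_\Psi$ if $\zeta=0$, and $\nu=\min\{\nu_\Psi,2\}$ otherwise. If $\nu=\infty$, then $u=p$ and $a=\frac12r^2\xi$ near the origin. If $\nu<\infty$, then
\[\lim_{r\to0}r^{1-\nu}\sup_\th|\n_Au|\quad\text{exists and lies in }(0,\infty).\]
The value $\nu=\de(h,p)$ occurs for every pair $(h,p)$. If $\n V(p)=0$, every $\nu\in\Om_+$ occurs.
\end{corollary}

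Let us describe the proofs and their sources. A first, non-sharp rate of decay comes from the angular energy and the Pohozaev identity, exactly as in \cite{CS}. After that we work in normal coordinates at $p$.

Expansions on cones generally contain logarithms; see \cite{Mazzeo}, and \cite{GR} for harmonic maps of conic surfaces. Yin \cite{Yin} excluded them for the conical Ricci flow by keeping track of the monomials which can occur, and our induction is of the same kind. The point here is that in a normal gauge every monomial $z^\ld\bar z^\mu$ in the nonlinearity has $\ld>0$ \emph{and} $\mu>0$, so that there is no resonance. Moreover, inverting the Laplacian on such monomials recovers the derivatives lost in the nonlinearity. This gives a contraction in an algebra of absolutely convergent series.

Treating $z$ and $\bar z$ as independent variables goes back to Lewy \cite{Lewy}. Holomorphic data for harmonic maps into symmetric spaces are familiar from \cite{DPW}, and Corollary~\ref{order} is in the spirit of \cite{HW}. Finally, the uniform estimates come from a continuity argument which starts at the singular point and moves outwards. This is why they involve only $T_pM$.

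\medskip

Section 2 constructs the normal gauge and the limit point, and Section 3 collects linear estimates. We prove the expansion in Section 4, the uniform estimates in Section 5, and the classification in Section 6. Section 7 shows that the energy threshold is optimal.

\section{Preliminaries}

\subsection{Equations on the cylinder}

Put $s=\log r$ and
\[D=z\p_z=\tfrac12(\p_s-i\p_\th),\qquad\Delta=\p_s^2+\p_\th^2=4D\bar D,\qquad Iv=\int_{-\infty}^sv(\sigma,\th)\,d\sigma.\]
We write $|du|^2=|u_s|^2+|u_\th|^2$, while $|\n_A^ku|$ always refers to the Euclidean metric. Define $J:TM\to\g$ by $\langle J(W),b\rangle=\langle W,X_b\rangle$. In a gauge with $A=a\,d\th$ we have $\n_su=u_s$ and $\n_\th u=u_\th+X_a(u)$. The system \eqref{EL} then consists of
\begin{equation}\label{sys}
\n_s\n_su+\n_\th\n_\th u=r^2\n V(u),\qquad a_s=r^2f,\qquad f_s=J(\n_\th u),
\end{equation}
and the constraint
\begin{equation}\label{con}
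f_\th+[a,f]+J(u_s)=0.
\end{equation}
In terms of the tension field on the cylinder, the first equation reads
\begin{equation}\label{tension}
\tau(u)=r^2\n V-X_{a_\th}-\n_{2u_\th+X_a}X_a.
\end{equation}

\begin{lemma}\label{Noether}
Let $u\in C^2$ and $a,f\in C^1$ solve \eqref{sys}. If $f$ is bounded and $a,f_\th,u_s\to0$ as $r\to0$, then \eqref{con} holds.
\end{lemma}
\begin{proof}
Since $[a_s,f]=0$, the $s$-derivative of the left side of \eqref{con} is $\n_\th J(\n_\th u)+\n_sJ(\n_su)$. Each $\n X_b$ is skew-symmetric, so this equals $J(\n_\th\n_\th u+\n_s\n_su)=r^2J(\n V)$. It vanishes because $V$ is invariant. Now let $s\to-\infty$.
\end{proof}

\subsection{Coulomb gauge and epsilon regularity}

We need the following scaled form of a standard estimate, cf. \cite{Song1} and \cite[Lemma 5.1]{CS}.

\begin{lemma}\label{reg}
There is $\ep_0>0$ such that if $(A,u)$ is a YMH field on a disk $B_\rho(x)$, $\rho\le1$, and
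\[\eta^2:=\int_{B_\rho(x)}\big(|\n_Au|^2+\rho^2|F_A|^2\big)dv+\rho^4\sup|\n V|^2\le\ep_0^2,\]
then $\rho^2|F_A|(x)+\rho^k|\n_A^ku|(x)\le C_k\eta$ for all $k\ge1$.
\end{lemma}
\begin{proof}
Rescale to the unit disk. This multiplies $\n V$ and $u^*\n_Au$ in \eqref{EL} by $\rho^2\le1$. By \cite{U} there is a gauge with $d^*A=0$ and $\norm A_{W^{1,2}}\le C\eta$. Then $\norm{du}_{L^2}\le C\eta$, and the second equation bounds the Laplacian of $A$ in $L^{3/2}$ by $C\eta$. So $A$ is bounded by $C\eta$ in $L^\infty\cap W^{1,6}$ on a smaller disk, and the same bound holds for $\tau(u)$ in $L^2$. For maps of small energy, the interior $W^{1,2}$ norm of $du$ is at most $C(\norm{du}_{L^2}+\norm{\tau(u)}_{L^2})$, see \cite[Lemma 2.1]{DT}. The usual elliptic bootstrap now applies. Its bounds are linear in $\eta$, because every term contains $A$, $du$ or $\rho^2\n V$, or a derivative of one of these.
\end{proof}

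\subsection{The normal gauge and the limit point}

\begin{proposition}\label{limit}
Assume \eqref{H}. Then Theorem~\ref{main}(1) holds, and for some $\gamma\in(0,\de]$,
\[w=O_*(r^\gamma),\qquad f-\xi=O_*(r^\gamma),\qquad a=I(r^2f).\]
\end{proposition}
\begin{proof}
\emph{Step 1: the curvature.} By \eqref{sys}, \eqref{con} and Kato's inequality, $|d|f||\le Cr|\n_Au|$. The right side has bounded $L^2$ norm on the strips $[s-1,s+1]\times S^1$ as $s\to-\infty$. The Poincar\'e inequality on overlapping strips shows that the $L^2$ norm of $f$ on such a strip is $O(|s|)$. Hence Lemma~\ref{reg} applies on $B_{r/2}(x)$, $|x|=r$, with $\eta\to0$ as $r\to0$. So $r^k|\n_A^ku|\to0$ for all $k\ge1$. By \eqref{sys} and \eqref{con}, $f$ and all its covariant derivatives in $s,\th$ are $O(|s|)$.

\emph{Step 2: the gauge.} Radial parallel transport gives a periodic gauge $A=a^0d\th$. In it, $\p_s\p_\th^ka^0=r^2\p_\th^kf$. Here $\p_\th^kf$ is a linear combination of covariant derivatives of $f$, with coefficients polynomial in $\p_\th^ja^0$, $j<k$. By induction on $k$, we get $a^0=a^\infty(\th)+O_*(r^{3/2})$ with $a^\infty$ smooth. Solve $g'+a^\infty g=0$ with $g(0)=1$, and put $h=g(2\pi)^{-1}$. Then $g(\th+2\pi)=g(\th)h^{-1}$, and transforming by $g$ produces a normal gauge with
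\[a=\Ad_{g^{-1}}(a^0-a^\infty)=O_*(r^{3/2}).\]
A transformation between two normal gauges is independent of $s$, since both connections have no $ds$ component. Letting $s\to-\infty$ shows that it is also independent of $\th$.

\emph{Step 3: a first rate of decay.} This step follows \cite[Section 4]{CS}. We now have $|du|\to0$ and $\tau(u)=O(r^{3/2})$. By \cite{MS}, $M$ embeds isometrically and equivariantly in an orthogonal representation $\Real^n$ of $G$. Then $\Delta u=\mathrm{II}(du,du)+\tau(u)$. Let $\Theta(s)=\int_0^{2\pi}|u_\th|^2d\th$. Inner products of equivariant functions are periodic, so we may integrate by parts. The normal part of $u_{\th\th}$ is $\mathrm{II}(u_\th,u_\th)$, and we obtain
\[\Theta''\ge-2\int\langle u_{\th\th},u_{ss}\rangle\ge\int|u_{\th\th}|^2-C\sup_\th|du|^2\,\Theta-Cr^3.\]
Expanding in Fourier series gives $\int|u_{\th\th}|^2\ge\de_\alpha^2\Theta$. So $\Theta''\ge\frac12\de_\alpha^2\Theta-Cr^3$ for small $r$. As $\Theta$ is bounded, the maximum principle yields $\Theta\le Cr^{\de_\alpha/2}$.

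Next, $H=\int_0^{2\pi}(|u_s|^2-|u_\th|^2)d\th$ tends to $0$ and satisfies $H'=2\int\langle u_s,\tau(u)\rangle$. Thus $H=O(r^{3/2})$. Lemma~\ref{reg} now gives $du=O_*(r^\gamma)$ with $\gamma=\de_\alpha/4$. By \eqref{sys} and \eqref{con}, also $df=O_*(r^\gamma)$. Therefore $u$ and $f$ converge to constants, which are fixed by $h$, and the remaining assertions follow.
\end{proof}

In normal coordinates at $p$, the element $h$ acts linearly, and \eqref{sys} becomes
\begin{equation}\label{coord}
\Delta w=N(w,a),\qquad f_s=Q(w,a),\qquad a=I(r^2f),
\end{equation}
where, by \eqref{tension},
\begin{equation}\label{NQ}
\begin{aligned}
N(w,a)&=\Gamma(w)(Dw,\bar Dw)+r^2U(w)-X(w)a_\th+Y(w)\big(a,2w_\th+X(w)a\big),\\
Q(w,a)&=J(w)\big(w_\th+X(w)a\big).
\end{aligned}
\end{equation}
Here $\Gamma$ is $-4$ times the Christoffel symbol, extended complex bilinearly, $U=\n V$, $X(w)b=X_b$ and $Y(w)(b,v)=-\n_vX_b$. These coefficients are real and $h$-equivariant. Fix $\iota>0$ smaller than the injectivity radius of $M$. On $|w|\le\iota$ the coefficients and their derivatives are bounded independently of $h$ and $p$. If the metric and $V$ are real analytic, then so are the coefficients, since the Killing fields and normal coordinates of an analytic metric are analytic.

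\section{Holonomy and linear estimates}

Fix $(h,p)$. An equivariant function with values in $T_pM\otimes\mathbb C$ has a Fourier series
\[v=\sum_{\om\in\Om}v_\om(s)e^{i\om\th},\qquad v_\om\in T_\om.\]
Let $\Pi_\nu$ be the projection onto the modes $\om>\nu$. We denote by $\norm{v(s)}$ the norm in $L^2(0,2\pi)$, and by $\norm v_\nu$ the $L^2(ds\,d\th)$ norm of $r^{-\nu}v$ over the half cylinder $r\le r_1$. Young's inequality gives
\begin{equation}\label{Hardy}
\norm{Iv}_\nu\le\nu^{-1}\norm v_\nu\qquad(\nu>0).
\end{equation}

Let $v$ be real and put $y=2Dv$. Then $|y|=|dv|$, and the equation $\Delta v=g$ means $y_\om'-\om y_\om=g_\om$. On $s\le0$, a particular solution of these equations is
\[(\K_\nu g)_\om(s)=\begin{cases}\ \ \int_{-\infty}^se^{\om(s-\sigma)}g_\om(\sigma)d\sigma,&\om\le\nu,\\[1ex]
-\int_s^0e^{\om(s-\sigma)}g_\om(\sigma)d\sigma,&\om>\nu.\end{cases}\]
Suppose that all $\om\in\Om$ with $\om\le\nu$ satisfy $\om\le\nu_-$, and that all the others satisfy $\om\ge\nu_+$. Then Minkowski's inequality gives
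\begin{equation}\label{kernel}
\norm{\K_\nu g(s)}\le\int_{-\infty}^se^{\nu_-(s-\sigma)}\norm{g(\sigma)}d\sigma+\int_s^0e^{\nu_+(s-\sigma)}\norm{g(\sigma)}d\sigma.
\end{equation}

The next lemma is a version of Carleman's inequality for $\bar\p$.

\begin{lemma}\label{Carleman}
Let $d=\dist(\nu,\Om)>0$. Let $v$ be real, equivariant, smooth for $r<r_1$ and $C^1$ for $r\le r_1$. If $y=2Dv$ has $\norm y_\nu<\infty$, then
\[\norm y_\nu\le2d^{-1}\norm{\Delta v}_\nu+(2d)^{-1/2}r_1^{-\nu}\norm{\Pi_\nu y(\log r_1)}.\]
\end{lemma}
\begin{proof}
By translation we may take $r_1=1$, and we may assume that $g=\Delta v$ has $\norm g_\nu<\infty$. By \eqref{kernel} with $\nu_\pm=\nu\pm d$ and Young's inequality, $\norm{\K_\nu g}_\nu\le2d^{-1}\norm g_\nu$. The difference $y-\K_\nu g$ has the form $\sum c_\om z^\om$. Finiteness of its norm forces $c_\om=0$ for $\om<\nu$, while $c_\om=y_\om(0)$ for $\om>\nu$. Integrating in $s$ gives the last term.
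\end{proof}

We also use the standard theory of weighted Sobolev spaces on a cylinder, cf. \cite{LM}. The norm of $v$ in $r^\nu H^m$ is $\norm{r^{-\nu}v}_{H^m}$.

\begin{lemma}\label{lin}
\begin{enumerate}
\item If $\nu\notin\Om$, then $\Delta$ has a bounded right inverse $\G_\nu:r^\nu H^m\to r^\nu H^{m+2}$ on real equivariant functions on $r\le r_1$, with norm independent of $r_1$.
\item Let $v$ be real and equivariant, with $v\to0$ as $r\to0$ and $\Delta v=O_*(r^\sigma)$. Then for $0<\nu<\sigma$ there are $c_\om\in T_\om$ such that
\[v=2\Re\sum_{\om\in\Om_+,\ \om<\nu}c_\om z^\om+O_*(r^\nu).\]
\end{enumerate}
\end{lemma}
\begin{proof}
On the full cylinder, $r^{-\nu}\Delta r^\nu$ is the Fourier multiplier $(\nu-\om+it)(\nu+\om+it)$, where $(t,\om)\in\Real\times\Om$. If $\nu\notin\Om$, its modulus is at least $c(1+t^2+\om^2)$. Composing its inverse with an extension operator proves (1).

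For (2) we may increase $\nu$ slightly and assume $\nu\notin\Om$. Cut off $\Delta v$ and invert on the full cylinder. This gives $v_1=O_*(r^\nu)$ such that $v-v_1$ is harmonic for small $r$ and tends to $0$. Hence $v-v_1$ is a convergent series $2\Re\sum_{\om\in\Om_+}c_\om z^\om$.
\end{proof}

\section{Asymptotic expansions of YMH fields}

We consider formal series $\sum_{\ld,\mu\in\Lambda}c_{\ld\mu}z^\ld\bar z^\mu$. The \emph{degree} of a monomial is $\ld+\mu$, and the \emph{order} of a series is the least degree occurring in it. A monomial is \emph{mixed} if $\ld>0$ and $\mu>0$. We have
\[\Delta(z^\ld\bar z^\mu)=4\ld\mu\,z^\ld\bar z^\mu,\qquad I(z^\ld\bar z^\mu)=\frac{z^\ld\bar z^\mu}{\ld+\mu}\quad(\ld+\mu>0).\]
On series of mixed monomials, define $\G(z^\ld\bar z^\mu)=z^\ld\bar z^\mu/(4\ld\mu)$.

\begin{lemma}\label{formal}
Let $w,f$ be formal series with $w_{00}=0$, and let $a=I(r^2f)$. Then $N(w,a)$ contains only mixed monomials. For each datum there is exactly one real equivariant formal solution of \eqref{coord} with $w_{00}=0$, $w_{\ld0}=\psi_\ld$ and $f_{00}=\xi$.
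\end{lemma}
\begin{proof}
Every monomial of $Dw$ has $\ld>0$, and every monomial of $\bar Dw$ has $\mu>0$. All other terms of $N$ are divisible by $r^2=z\bar z$. This proves the first assertion. Also, $Q$ has no constant term. So the formal problem is equivalent to
\begin{equation}\label{fix}
w=2\Re\Psi+\G N(w,a),\qquad f=\xi+IQ(w,a),\qquad a=I(r^2f).
\end{equation}
The part of $N$ of degree $\ell$ involves only coefficients of $w$ and $f$ of degree less than $\ell$. The part of $Q$ of degree $\ell$ involves only these and the coefficients of $w$ of degree $\ell$. As $\Lambda$ is discrete, \eqref{fix} determines all coefficients recursively. The recursion preserves reality and equivariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $\mathcal A^\nu$ be the class of functions which are finite sums of monomials, with exponents in $\Lambda$, up to $O_*(r^\nu)$. It is closed under $\p_s$, $\p_\th$, products and, by Taylor's formula, composition with smooth functions. The coefficients of degree less than $\nu$ are unique, so they inherit reality and equivariance from the function.

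By Proposition~\ref{limit}, $w,f\in\mathcal A^\gamma$. Suppose $w,f\in\mathcal A^\nu$ with $\nu\ge\gamma$. Then $a\in r^2\mathcal A^\nu$. Since $Dw$ and $\bar Dw$ are $O_*(r^\gamma)$, the argument of Lemma~\ref{formal} gives
\[N(w,a)=P+O_*(r^{\nu+\gamma}),\]
where $P$ is a real equivariant finite sum of mixed monomials. Applying Lemma~\ref{lin}(2) to $w-\G P$, we find $w\in\mathcal A^{\nu+\gamma/2}$. Then $Q(w,a)\in\mathcal A^{\nu+\gamma/2}$, and it has no constant term. Hence $f=\xi+IQ\in\mathcal A^{\nu+\gamma/2}$.

By induction we obtain \eqref{exp}. The series solve \eqref{coord} formally, so they are the ones given by Lemma~\ref{formal}.
\end{proof}

In particular,
\begin{equation}\label{qual}
w=O_*(r^\de),\qquad f-\xi=O_*(r^\de),
\end{equation}
with constants that so far depend on the solution.

\section{Uniform decay estimates}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
In this proof all constants depend only on $G,M,V$ and the order of differentiation. We translate $s$ so that $s=\log(2r/r_0)$, and work on $s\le0$.

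\medskip
\noindent\emph{Step 1: a priori bounds.} Lemma~\ref{reg} on the disks $B_{r/2}(x)$ gives $r^k|\n_A^ku|\le C_k\E^{1/2}$ for $s\le0$, and $r_0^2|f|\le C\E^{1/2}$ at $s=0$. Integrating the equation for $f_s$ yields $r_0^2|f|\le C\E^{1/2}(1+|s|)$. Using $a=I(r^2f)$, then \eqref{con}, and then \eqref{tension}, we obtain
\begin{equation}\label{force}
r^2|f|+|a|+|a_\th|+|\tau(u)|\le C\E^{1/2}e^{3s/2}.
\end{equation}
Let $m(s)=\sup_\th|du|$. A second application of Lemma~\ref{reg} gives, for $s\le-1$ and $k\ge1$,
\begin{equation}\label{mean}
m(s)^2+r^{2k}|\n_A^ku|^2\le C_k\int_{s-1}^{s+1}\norm{du(\sigma)}^2d\sigma+C_k\E e^{3s}.
\end{equation}
Consequently
\begin{equation}\label{mL2}
\sup m^2+\int_{-\infty}^0m^2ds\le C\E.
\end{equation}

\medskip
\noindent\emph{Step 2: $u$ stays close to $p$.} Let $s_1\le0$ be such that $\dist(u,p)\le\iota$ for $s\le s_1$. Such an $s_1$ exists because $u\to p$. We use the variable $t=s-s_1\le0$ in the operators $\K_\nu$. Put $y=2Dw$, so that $|y|$ is comparable to $|du|$. Write $\Delta w=g_1+g_2$ with $g_1=\Gamma(w)(Dw,\bar Dw)$. By \eqref{force},
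\[\norm{g_1(t)}\le Cm\norm{y(t)},\qquad\norm{g_2(t)}\le C\E^{1/2}e^{3t/2}.\]
Apply \eqref{kernel} with $\nu_\pm=\frac54$ to $g_2$, and with $\nu_-=0$, $\nu_+=\de$ to $g_1$. We get
\begin{align}
\norm{\K_{5/4}g_2(t)}&\le C\E^{1/2}e^{5t/4},\label{K2}\\
\norm{\K_0g_1(t)}&\le\int_{-\infty}^t\norm{g_1(\sigma)}d\sigma+\int_t^0e^{\de(t-\sigma)}\norm{g_1(\sigma)}d\sigma.\label{K1}
\end{align}
Both tend to $0$ as $t\to-\infty$, by \eqref{qual}. Since $y\to0$ as well, we have
\begin{equation}\label{dec}
y=\Phi+\K_0g_1+\K_{5/4}g_2,\qquad\Phi=\sum_{\om\in\Om_+}c_\om e^{\om(t+i\th)}.
\end{equation}

Let $R=\norm{e^{-\de t/2}y}_{L^2}$, which is finite by \eqref{qual}. From \eqref{K1},
\[e^{-\de t/2}\norm{\K_0g_1(t)}\le\int_{-\infty}^0e^{-\de|t-\sigma|/2}\,e^{-\de\sigma/2}\norm{g_1(\sigma)}d\sigma.\]
The kernel has $L^2$ norm $(2/\de)^{1/2}$. Hence the Cauchy-Schwarz inequality and \eqref{mL2} give
\[\norm{e^{-\de t/2}\K_0g_1}_{L^2}\le C\de^{-1/2}\norm m_{L^2}R\le C\ep R.\]
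Together with $\norm y_{L^2}\le C\E^{1/2}$, \eqref{K2} and \eqref{dec}, this shows $\norm\Phi_{L^2}\le C\E^{1/2}+C\ep R$. All modes of $\Phi$ satisfy $2\om-\de\ge\om$, so $\norm{e^{-\de t/2}\Phi}_{L^2}\le\sqrt2\norm\Phi_{L^2}$. Returning to \eqref{dec}, we find $R\le C\E^{1/2}+C\ep R$. For small $\ep$ we conclude that
\begin{equation}\label{R}
R+\norm\Phi_{L^2}\le C\E^{1/2}.
\end{equation}

It follows that $\norm{w(t)}\le\int_{-\infty}^t\norm y\le\de^{-1/2}R$, and so
\[|w|\le C\norm{w(t)}+Cm\le C(\E/\de)^{1/2}\le C\ep.\]
Choose $\ep$ so that the last number is less than $\iota/2$. By continuity we may then take $s_1=0$.

\medskip
\noindent\emph{Step 3: the sharp rate.} Now $t=s$. By \eqref{mean}, \eqref{mL2} and \eqref{R},
\[\int_{-\infty}^0e^{-\de s}\norm{g_1(s)}ds\le C\int_{-\infty}^0e^{-\de s}m^2ds\le C\E.\]
Thus \eqref{K1} gives $\norm{\K_0g_1(s)}\le C\E e^{\de s}\le C(\de\E)^{1/2}e^{\de s}$. Moreover,
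\[\norm{\Phi(s)}^2\le\sup_{\om\ge\de}\big(2\om e^{2\om s}\big)\norm\Phi_{L^2}^2\le C\E\big(\de+|s|^{-1}\big)e^{2\de s}.\]
We insert these bounds and \eqref{K2} in \eqref{dec}, and use \eqref{mL2} for $|s|\le1$. As $\de\le1$, the result is
\[\norm{du(s)}\le C\E^{1/2}\Big(\de+\frac1{1+|s|}\Big)^{1/2}e^{\de s}.\]
By \eqref{mean} and Step 1, this proves \eqref{unif1}.

\medskip
\noindent\emph{Step 4: the connection.} Put $B=(\E/\de)^{1/2}e^{\de s}\le1$, $\tilde f=f-\xi$ and $\tilde a=a-\frac12r^2\xi$. We have
\[\int_{-\infty}^s\Big(\de+\frac1{1+|\sigma|}\Big)^{1/2}e^{\de\sigma}d\sigma\le e^{\de s}\int_0^\infty(\de^{1/2}+t^{-1/2})e^{-\de t}dt\le3\de^{-1/2}e^{\de s}.\]
So integrating \eqref{unif1} gives $\dist(u,p)+|\tilde f|\le CB$. By Step 1 it follows that $r_0^2|\xi|\le C$. Finally,
\[\tilde a=I(r^2\tilde f),\qquad\tilde f_s=J(\n_\th u),\qquad\tilde f_\th=-J(u_s)-[\tilde a,\xi+\tilde f]-\tfrac12r^2[\xi,\tilde f].\]
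Suppose $|\p^j\tilde f|\le CB$ for $j\le k$. The first identity gives $|\p^j\tilde a|\le Cr^2B$ for $j\le k$. The other two, with \eqref{unif1}, then give $|\p^{k+1}\tilde f|\le CB$. This proves \eqref{unif2}.
\end{proof}

\section{Classification of singularities}

Throughout this section $(h,p,\xi)$ is fixed, and constants may depend on it. They do not depend on the radius $r_1$.

\subsection{Uniqueness}

\begin{lemma}\label{unique}
There is $\ep_1>0$ with the following property. Let $(w,f,a)$ and $(w',f',a')$ be YMH fields of finite energy in normal gauge with the given $(h,p,\xi)$, of class $C^1$ up to $r=r_1\le\ep_1$. Suppose that both satisfy $|w|+|dw|\le\ep_1$ and $|f-\xi|\le1$ for $r\le r_1$. Then they coincide for $r\le r_1$ in each of the following cases:
\begin{enumerate}
\item[(a)] they have the same expansions;
\item[(b)] $\Pi_0Dw=\Pi_0Dw'$ on $r=r_1$.
\end{enumerate}
\end{lemma}
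\begin{proof}
Put $v=w-w'$, $y=2Dv$, $\phi=f-f'$ and $b=a-a'$. Let $\nu=\de/2+k$, where $k$ is any nonnegative integer in case (a), and $k=0$ in case (b). Then $\dist(\nu,\Om)\ge\de/2$. All norms below are finite, by hypothesis or by \eqref{qual}, and the constants do not depend on $k$.

By \eqref{coord} and \eqref{con}, both fields satisfy $|a|+|a_\th|\le Cr_1^2$. Subtracting the equations and using \eqref{Hardy}, we get
\[\norm v_\nu\le C\norm y_\nu,\qquad\norm b_\nu\le Cr_1^2\norm\phi_\nu,\qquad\norm\phi_\nu\le C(\norm y_\nu+\norm b_\nu).\]
For small $r_1$ this implies $\norm\phi_\nu\le C\norm y_\nu$. The constraint \eqref{con} then gives $\norm{\phi_\th}_\nu\le C\norm y_\nu$, and so $\norm b_\nu+\norm{b_\th}_\nu\le Cr_1^2\norm y_\nu$. By \eqref{NQ},
\[\norm{\Delta v}_\nu\le C\ep_1(\norm v_\nu+\norm y_\nu)+C(\norm b_\nu+\norm{b_\th}_\nu)\le C\ep_1\norm y_\nu.\]
If $\ep_1$ is small, Lemma~\ref{Carleman} yields
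\[\norm{(r_1/r)^\nu y}_{L^2}\le C\norm{\Pi_\nu y(\log r_1)}.\]
In case (b) the right side is zero, because $\Pi_{\de/2}=\Pi_0$. In case (a) it stays bounded as $k\to\infty$. In both cases $y=0$, and hence $v,\phi,b$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}(1)]
After a constant gauge transformation, the two fields have the same datum. They then have the same expansions by Lemma~\ref{formal}, and they coincide for small $r$ by Lemma~\ref{unique}(a). Since $h$ is the same for both, this identification descends to the punctured disk.
\end{proof}

\subsection{Existence with prescribed leading terms}

\begin{proof}[Proof of Theorem~\ref{class}(2)]
We may assume $L\ge1$. Let $L'$ be the least element of $\Lambda$ greater than $L$, and fix $\nu\in(L,L')$. Then $\nu\notin\Om$. Let $\hat w,\hat f$ be the parts of degree at most $L$ of the formal solution, and let $\hat a=I(r^2\hat f)$. By the recursion in Lemma~\ref{formal}, the errors $N(\hat w,\hat a)-\Delta\hat w$ and $Q(\hat w,\hat a)-\hat f_s$ are $O_*(r^{L'})$.

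For real equivariant $(v,\phi)\in r^\nu H^4\times r^\nu H^3$ on $r\le r_1$, put $w=\hat w+v$, $f=\hat f+\phi$ and $a=I(r^2f)$. Define
\[\mathcal T(v,\phi)=\Big(\G_\nu\big(N(w,a)-\Delta\hat w\big),\ I\big(Q(w,a)-\hat f_s\big)\Big).\]
The operator $I$ is bounded on $r^\nu H^3$, since after conjugation by $r^\nu$ it is convolution with an integrable function. If $\norm v,\norm\phi\le1$, then on each unit strip $w$ is $O(r_1^\de)$ in $H^4$ and $a$ is $O(r_1^2)$ in $H^3$. On a strip, $H^2$ and $H^3$ are algebras. So by \eqref{NQ}, the Lipschitz constants of the two components of $\mathcal T$ (rows) with respect to $v$ and $\phi$ (columns) are bounded by
\[\begin{pmatrix}Cr_1^\de&Cr_1^2\\ C&Cr_1^2\end{pmatrix}.\]
Also $\norm{\mathcal T(0,0)}\le Cr_1^{L'-\nu}$. Choose first $\kappa\in(0,1)$ with $C\kappa\le\frac14$, and then $r_1$ small. Then $\mathcal T$ is a contraction of the ball of radius $\kappa$ for the norm $\norm v+\kappa\norm\phi$.

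The fixed point solves \eqref{coord}, with $w\in C^2$ and $f,a\in C^1$. It satisfies \eqref{con} by Lemma~\ref{Noether}. To see that it is smooth, suppose that $w\in H^{m+1}$ and $f,a\in H^m$ uniformly on unit strips, where $m\ge3$. Then \eqref{sys} and \eqref{con} give $f\in H^{m+1}$, and hence $a\in H^{m+1}$, uniformly on strips. So $\Delta w\in H^m$, and $w\in H^{m+2}$ away from $r=r_1$.

By equivariance the solution descends to a YMH field of finite energy on $\D^*_{r_1}$. Since $w-\hat w=O(r^\nu)$ and $f\to\xi$, it has the required datum.
\end{proof}

\subsection{Convergence in the analytic case}

For a formal series put
\[\norm c=\sum_{\ld,\mu}(1+\ld+\mu)\,|c_{\ld\mu}|\,r_1^{\ld+\mu}.\]
The scalar series of finite norm form a Banach algebra. Their sums are smooth for $r<r_1$ and $C^1$ for $r\le r_1$, with $|c|+|dc|\le2\norm c$. The essential estimates are the following.

\begin{lemma}\label{null}
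For scalar series $c,c',c''$ we have
\begin{gather*}
\norm{\G(c\,Dc'\,\bar Dc'')}\le\norm c\norm{c'}\norm{c''},\qquad\norm{I(c\,c'_\th)}\le\norm c\norm{c'},\\
\norm{\G(r^2c\,c'_\th)}\le3r_1^2\norm c\norm{c'},\qquad\norm{\G(r^2c)}+\norm{I(r^2c)}\le3r_1^2\norm c.
\end{gather*}
\end{lemma}
\begin{proof}
It suffices to consider monomials. Let $(\ld',\mu')$ and $(\ld'',\mu'')$ be the exponents of $c'$ and $c''$, and let $(\ld,\mu)$ be those of the whole product. In the first estimate, the derivatives and $\G$ contribute the factor $\ld'\mu''/(4\ld\mu)\le\frac14$. In the second, the factor is $|\ld'-\mu'|/(\ld+\mu)\le1$. In the last two we have $\ld,\mu\ge1$ and $\norm{r^2}=3r_1^2$. Hence $|\ld'-\mu'|\le\max\{\ld,\mu\}\le\ld\mu$, and $\frac1{4\ld\mu}+\frac1{\ld+\mu}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}(3)]
\emph{Step 1: a contraction.} Consider real equivariant series with $w_{00}=0$, $\norm w\le\beta$ and $\norm{f-\xi}\le1$. If $\beta$ is small, the analytic coefficients in \eqref{NQ} are bounded Lipschitz functions of $w$ in our norm. Also $a=I(r^2f)=r^2\check a$, where $\check a$ is linear in $f$ and $\norm{\check a}\le\norm f$. Lemma~\ref{null} therefore gives
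\[\norm{\G N}\le C(\beta^2+r_1^2),\qquad\norm{IQ}\le C(\beta+r_1^2).\]
It also bounds the Lipschitz constants of $(\G N,IQ)$ with respect to $(w,f)$ by
\[\begin{pmatrix}C(\beta+r_1^2)&Cr_1^2\\ C&Cr_1^2\end{pmatrix}.\]
Choose successively $\kappa$, $\beta\le\ep_1/2$ and $r_1$ small. If $\norm\Psi\le\beta/4$, the right side of \eqref{fix} then maps our set into itself, and it is a contraction for $\norm w+\kappa\norm f$. The sum of the fixed point solves \eqref{coord}, and by Lemma~\ref{Noether} it is a YMH field of finite energy.

For a convergent datum, $\norm\Psi\to0$ as $r_1\to0$. So every convergent datum is realized.

\medskip
\noindent\emph{Step 2: every expansion converges.} Let $(w,f,a)$ be a YMH field of finite energy in normal gauge. We construct a convergent solution with the same boundary values of $\Pi_0Dw$. Put
\[\Psi_1=\sum_{\om\in\Om_+}\om^{-1}(Dw)_\om(\log r_1)\,r_1^{-\om}z^\om,\]
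so that $D\Psi_1=\Pi_0Dw$ on $r=r_1$. By the Cauchy-Schwarz inequality and \eqref{qual},
\[\norm{\Psi_1}\le C\norm{Dw(\log r_1)}_{H^1(0,2\pi)}=O(r_1^\de).\]
On equivariant series with values in $T_pM\otimes\mathbb C$, define
\[\mathcal Bc=\sum_{\ld>\mu}\frac\ld{\ld-\mu}\,r_1^{2\mu}\,c_{\ld\mu}\,z^{\ld-\mu}.\]
Only terms with $\ld-\mu\in\Om_+$ occur. Hence $\mathcal Bc$ is an equivariant holomorphic series, $\norm{\mathcal Bc}\le(1+\de^{-1})\norm c$, and $D\mathcal Bc=\Pi_0Dc$ on $r=r_1$.

The argument of Step 1, with larger constants, now solves
\[w'=2\Re\Psi_1+(1-2\Re\mathcal B)\,\G N(w',a'),\qquad f'=\xi+IQ(w',a'),\qquad a'=I(r^2f')\]
for small $r_1$. The added terms are harmonic, so the solution is again a YMH field. By construction $\Pi_0Dw'=D\Psi_1=\Pi_0Dw$ on $r=r_1$. If $r_1$ is small, Lemma~\ref{unique}(b) applies and shows that $(w,f,a)=(w',f',a')$. Thus $w,f,a$ are sums of absolutely convergent series, which must be their expansions. In particular $\Psi$ converges. Together with Step 1 and part (1), this gives the bijection.
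\end{proof}

\subsection{The exact rate of decay}

\begin{proof}[Proof of Corollary~\ref{order}]
Let $\ell\le\nu_\Psi$ be the order of the series of $w$.

Suppose first that $\zeta=0$. If $\Psi=0$, then $u=p$, $a=\frac12r^2\xi$ is a solution with the given datum, and Theorem~\ref{class}(1) applies. Otherwise $\ell<\infty$. The series $U(w)$ and $X(w)\xi$ have order at least $\ell$. If $\ell'$ is the order of $f-\xi$, the equation $f_s=Q$ gives $\ell'\ge\min\{\ell,\ell'+2\}$, so that $\ell'\ge\ell$. Hence $X(w)a$ and $a_\th$ have order at least $\ell+2$, and $N$ has order greater than $\ell$. By \eqref{fix}, $\ell=\nu_\Psi$ and $w=2\Re(\psi_\nu z^\nu)+O_*(r^{\nu'})$ for some $\nu'>\nu$.

If $\zeta\ne0$, we use instead that $N-r^2\n V(p)$ has order greater than $\min\{\ell,2\}$. By \eqref{fix}, so does $w-2\Re\Psi-\frac14r^2\n V(p)$, and it follows that $\min\{\ell,2\}=\nu$.

In both cases,
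\[\n_su-i\n_\th u=2Dw-iX(w)a=2\nu\psi_\nu z^\nu+\tfrac12r^2\zeta+o(r^\nu),\]
where $\psi_\nu$ may vanish if $\nu=2$ and $\zeta\neq0$. The left side has length $r|\n_Au|$. The part of degree $\nu$ on the right is not identically zero, so the limit exists and is positive. The last two assertions follow from Theorem~\ref{class}(2) with $\xi=0$.
\end{proof}

\section{An optimal example}

Corollary~\ref{order} shows that the exponent in Theorem~\ref{main}(3) is optimal for every $(h,p)$. We now turn to the threshold. We use the rotationally symmetric ansatz of \cite[Section 6]{CS}, but let the field travel slowly from one pole of the sphere to the other. Slow necks of this type appear in the degenerations studied in \cite{MT,Song2}.

\begin{proposition}\label{example}
Let $G=U(1)$ act on $M=S^2\subset\Real^3$ by rotations, and let $V=0$. For every $\de\in(0,\frac12]$ and every $C>0$, there is a YMH field on some $\D^*_{r_0}$, $r_0\le1$, with $\de(h,p)=\de_\alpha=\de$ and $\E\le E\le8\pi\de$, such that
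\[r|\n_Au|>C(r/r_0)^\de\quad\text{for some }r<r_0/2.\]
\end{proposition}
\begin{proof}
Identify $\g$ with $\Real$ by means of the rotation of unit speed. Take $u=(e^{i\de\th}\sin\varphi,\cos\varphi)$, with $\varphi,a,f$ independent of $\th$. Then \eqref{con} holds automatically. With $q=r^2$, the system \eqref{sys} becomes
\[\varphi''=(\de+a)^2\sin\varphi\cos\varphi,\qquad a'=qf,\qquad f'=(\de+a)\sin^2\varphi,\qquad q'=2q.\]
This is an autonomous system in $(\varphi,\varphi',a,f,q)$. Its linearization at the origin has eigenvalues $\de,2,-\de,0,0$.

By the unstable manifold theorem \cite{Kelley}, the trajectories which tend to the origin exponentially as $s\to-\infty$ form, near the origin, a $C^1$ graph over the $(\varphi,q)$-plane, and on this graph the convergence is uniformly exponential. One such trajectory is
\[\varphi_0=2\arctan e^{\de s},\qquad a=q=0,\qquad f=\int_{-\infty}^s\de\sin^2\varphi_0.\]
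Hence for small $\ld>0$ there are trajectories with $q=\ld e^{2s}$ which converge to this one as $\ld\to0$. The convergence is locally uniform in $s$, with a uniform exponential bound as $s\to-\infty$.

Fix $S>1$. Setting $r=\ld^{1/2}e^s$, we obtain YMH fields in normal gauge on the punctured disks of radius $r_0=\ld^{1/2}e^S$. For these fields $h$ is the rotation by $2\pi\de$ and $p$ is the north pole. As $\ld\to0$ we have $\int|F_A|^2=O(r_0^2)\to0$ and
\[\int|\n_Au|^2dv\to2\pi\int_{-\infty}^S\frac{2\de^2\,ds}{\cosh^2(\de s)}<8\pi\de.\]
At $s=0$ we have $r|\n_Au|\to\sqrt2\,\de$, whereas $(r/r_0)^\de=e^{-\de S}$. It remains to choose $S$ large and then $\ld$ small.
\end{proof}

Thus \eqref{unif1} fails if $\ep^2\de$ is replaced by $8\pi\de$, even when the constants are allowed to depend on the holonomy.

\end{document}
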